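# Representation dimension is not an invariant of separable equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper bounds for the representation dimension of group algebras and Hecke algebras have been obtained by moving a generator across a separable equivalence, subject to a closure hypothesis of Bergh and Erdmann. We show that for general finite dimensional algebras no bound survives the removal of that hypothesis. Over any field and for any $n$ there are separably equivalent algebras, one of representation dimension at most $7$ and the other of representation dimension at least $n+2$.

## 1 Introduction

Auslander defined representation dimension in [Aus71] and proved that it is at most $2$ exactly for the algebras of finite representation type. It is always finite [Iya03] and it takes arbitrarily large values [Rou06]. As it is seldom possible to compute it directly, one would like to compare a given algebra with a simpler one.

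For group algebras the natural tool is separable equivalence [Lin11], which relates $kG$ to the group algebra of a Sylow $p$-subgroup $P$. Bergh and Erdmann [BE11] showed that an upper bound can be transported along a separable division, provided that the generator which gives the bound satisfies a closure condition. Peacock [Pea18] constructed such a generator for elementary abelian $P$ and deduced that $\operatorname{repdim} kG\le |P|$. Most of that proof is spent on the closure condition, so one is led to ask whether the condition is needed. Do separably equivalent algebras have the same representation dimension? Failing that, is each value bounded by a function of the other?

There is evidence in favour. Finite representation type is preserved, and so are the extension dimensions of the syzygy categories [ZTS24]; see [Pea17] for further invariants. Xi [Xi20] and Sun and Zhao [SZ25] compare representation dimensions when the two functors involved are adjoint on both sides. We show that in general both questions have a negative answer.

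**Theorem 4:**
> Let $k$ be a field and $n\ge1$. There are indecomposable finite dimensional $k$-algebras $B_n$ and $C_n$ such that $B_n$ separably divides $C_n$ and
> $$\operatorname{repdim} C_n\le 7,\qquad \operatorname{repdim} B_n\ge n+2 .$$
> The algebras $C_n$ and $B_n\times C_n$ are separably equivalent, and the second has representation dimension at least $n+2$.

The theorem has two limitations. The passage from division to equivalence uses a decomposable algebra. Also, our algebras are not symmetric and our functors are not adjoint on both sides. We therefore do not decide whether $\operatorname{repdim}kG=\operatorname{repdim}kP$. The theorem does show that any comparison of these two numbers must use more than the existence of a separable equivalence. Some bound in terms of $|P|$ follows, over an algebraically closed field, from the recent preprint [OAI26] on Donovan's conjecture.

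Section 2 collects the background. Section 3 explains the strategy and proves the upper bound, and section 4 constructs the algebras and proves the lower bound.

## 2 Preliminaries

Algebras are finite dimensional over a fixed field $k$, modules are finite dimensional right modules, and $D=\operatorname{Hom}_k(-,k)$. We write $\operatorname{add}M$ for the class of direct summands of finite direct sums of copies of $M$.

### 2.1 Representation dimension

**Definition** (Representation dimension)**.** An $A$-module $M$ is a *generator-cogenerator* if $A\oplus DA\in\operatorname{add}M$. The *representation dimension* $\operatorname{repdim}A$ is the least value of $\operatorname{gldim}\operatorname{End}_A(M)$ among such modules.

It is immediate that $\operatorname{repdim}(A\times A')=\max\{\operatorname{repdim}A,\operatorname{repdim}A'\}$. The next lemma is due to Auslander [Aus71].

**Lemma 2.1.** *Let $M$ be a generator-cogenerator with $\operatorname{gldim}\operatorname{End}_A(M)\le m+2$, where $m\ge0$. Every $A$-module $W$ lies in an exact sequence*
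$$0\to M_m\to\cdots\to M_0\to W\to0,\qquad M_i\in\operatorname{add}M,$$
*that remains exact under $\operatorname{Hom}_A(J,-)$ for every injective module $J$.*

*Proof.* Apply $\operatorname{Hom}_A(M,-)$ to an injective copresentation of $W$. This exhibits $\operatorname{Hom}_A(M,W)$ as the kernel of a map between projective $\operatorname{End}_A(M)$-modules, so it has a projective resolution of length at most $m$. By Yoneda's lemma the resolution is obtained by applying $\operatorname{Hom}_A(M,-)$ to a complex of the displayed form. That complex is exact because $A\in\operatorname{add}M$, and it remains exact under $\operatorname{Hom}_A(J,-)$ because $J\in\operatorname{add}M$. □

### 2.2 Separable equivalence

**Definition** (Separable division/equivalence)**.** An algebra $A$ *separably divides* an algebra $C$ through bimodules ${}_AX_C$ and ${}_CY_A$ if each of these is projective on each side and $A$ is a direct summand of the $A$-$A$-bimodule $X\otimes_CY$. Two algebras are *separably equivalent* if each separably divides the other.

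In [Lin11] and [BE11] one pair of bimodules is required to serve in both directions. Our equivalences will meet this requirement.

**Lemma 2.2.** *If $A$ separably divides $C$, then $A\times C$ and $C$ are separably equivalent, through a single pair of bimodules.*

*Proof.* Let $X$ and $Y$ give the division. Regard $X'=X\oplus C$ as an $(A\times C)$-$C$-bimodule and $Y'=Y\oplus C$ as a $C$-$(A\times C)$-bimodule, with $A\times C$ acting on the two summands through its two projections. Both are projective on each side. We have
$$X'\otimes_CY'\cong (X\otimes_CY)\oplus C\oplus X\oplus Y,\qquad Y'\otimes_{A\times C}X'\cong (Y\otimes_AX)\oplus C .$$
The first has the regular bimodule $A\times C$ as a summand and the second has $C$ as a summand. □

### 2.3 Triangular matrix algebras

Let $L$ be a $U$-$V$-bimodule and let $T=\begin{pmatrix}U&L\\0&V\end{pmatrix}$. A $T$-module is a triple $(X,Y,\phi)$ consisting of a $U$-module $X$, a $V$-module $Y$ and a $V$-linear map $\phi\colon X\otimes_UL\to Y$. We need the following standard estimate; see [FGR75].

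**Lemma 2.3.** $\operatorname{gldim}T\le\operatorname{gldim}U+\operatorname{gldim}V+1$.

*Proof.* Write $u$ and $v$ for the global dimensions of $U$ and $V$. The functor $Y\mapsto(0,Y)$ is exact and preserves projectives, so $\operatorname{pd}(0,Y)\le v$. The module $(U,0)$ is the quotient of the projective module $(U,L)$ by $(0,L)$, so $\operatorname{pd}(U,0)\le v+1$. Resolving $X$ over $U$ now gives $\operatorname{pd}(X,0)\le u+v+1$. Every $T$-module $(X,Y,\phi)$ has a submodule $(0,Y)$ with quotient $(X,0)$. □

## 3 Comparing representation dimensions

The following is the comparison result on which [BE11] and [Pea18] depend. We quote it for context and do not use it in our proofs.

**Theorem 1:** *Bergh and Erdmann* [BE11, theorem 2.3]
> Suppose that $A$ separably divides $C$ through ${}_AX_C$ and ${}_CY_A$, and that $M$ is a $C$-module with $\operatorname{Hom}_A(Y,M\otimes_CY)\in\operatorname{add}M$. Then
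> $$\operatorname{gldim}\operatorname{End}_A(M\otimes_CY)\le\operatorname{gldim}\operatorname{End}_C(M).$$

To see what can go wrong without the hypothesis on $M$, recall that a generator-cogenerator must contain both the projective and the injective modules. Its endomorphism ring therefore contains all maps from injectives to projectives. In section 4 we use such maps to force a large representation dimension. In this section we show that they can all be removed by adding one vertex to the algebra, and that the old algebra separably divides the new one. We can then use the generator-cogenerator that Auslander used for hereditary algebras.

**Definition** ($A^+$)**.** For an algebra $A$, regard $A$ as a $k$-$A$-bimodule and put
$$A^+=\begin{pmatrix}k&A\\0&A\end{pmatrix}.$$

Thus an $A^+$-module is a triple $(V,X,\phi)$, where $V$ is a vector space, $X$ is an $A$-module and $\phi\colon V\to X$ is a $k$-linear map.

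**Lemma 3.1.** *The algebra $A$ separably divides $A^+$.*

*Proof.* Let $e=\begin{pmatrix}0&0\\0&1\end{pmatrix}$, so that $eA^+e=A$. The bimodules $eA^+$ and $A^+e$ are projective over $A^+$. They are also projective over $A$, since $eA^+\cong A$ as a left $A$-module and $A^+e\cong A\oplus A$ as a right $A$-module. Finally $eA^+\otimes_{A^+}A^+e\cong eA^+e=A$ as bimodules. □

**Lemma 3.2.** *If $\dim_kA>1$ then $\operatorname{Hom}_{A^+}(D(A^+),A^+)=0$.*

*Proof.* The functors $(V,X,\phi)\mapsto DV$ and $(V,X,\phi)\mapsto DX\cong\operatorname{Hom}_A(X,DA)$ are represented by $(k,0,0)$ and $(DA,DA,\mathrm{id})$ respectively. Hence
$$D(A^+)\cong(k,0,0)\oplus(DA,DA,\mathrm{id}).$$
The map $\phi$ is surjective for this module, and so for each of its quotients.

On the other hand
$$A^+\cong(0,A,0)\oplus(k,A,\iota),\qquad \iota(1)=1 .$$
It is enough to show that neither summand has a non-zero submodule $(V,X,\phi)$ with $\phi$ surjective. If $V=0$ then surjectivity gives $X=0$. If $V\ne0$ then we are in the second summand and $1\in X$, so $X=A$. In that case $\phi$ is not surjective, as $\dim_kA>1$. □

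**Theorem 2:**
> Let $A$ be an algebra with $\dim_kA>1$ and $\operatorname{gldim}A\le g$, where $g\ge1$. Then $A$ separably divides $A^+$, and
> $$\operatorname{gldim}A^+\le g,\qquad\operatorname{repdim}A^+\le2g+1 .$$

*Proof.* The division is lemma 3.1. The simple $A^+$-modules are the modules $(0,S,0)$ with $S$ simple, which have projective dimension at most $g$, and the module $(k,0,0)$. The latter has the projective resolution
$$0\to(0,A,0)\to(k,A,\iota)\to(k,0,0)\to0 .$$
Hence $\operatorname{gldim}A^+\le g$.

Let $M=A^+\oplus D(A^+)$. By lemma 3.2, $\operatorname{End}_{A^+}(M)$ is a triangular matrix algebra. Its diagonal entries are the endomorphism rings of $A^+$ and of $D(A^+)$, and both are isomorphic to $A^+$. Lemma 2.3 gives $\operatorname{gldim}\operatorname{End}_{A^+}(M)\le 2g+1$. □

*Remark.* The functor $-\otimes_AeA^+$ sends $DA$ to $(0,DA,0)$, which is not injective. It is therefore not right adjoint to an exact functor. This places the division outside the setting of two-sided adjoints mentioned in the introduction.

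## 4 The algebras

In view of theorem 2, we need a family of algebras in which the global dimension stays bounded while the representation dimension grows. We start from a hereditary algebra $F$ with a complicated quotient $R$, and build an algebra whose injective modules detect $R$.

**Definition** ($B(F,R)$)**.** Let $F$ be an algebra, $I$ an ideal of $F$ and $R=F/I$. Regard $DF$ as an $F$-$F$-bimodule and $R$ as an $F$-$k$-bimodule, and put
$$B(F,R)=\begin{pmatrix}F&DF&R\\0&F&0\\0&0&k\end{pmatrix}.$$

The upper left $2\times2$ block is the duplicated algebra of $F$, so $B(F,R)$ is a one-point coextension of that algebra. Lemma 2.3, with $U=F$ and $V=F\times k$, gives
$$\operatorname{gldim}B(F,R)\le2\operatorname{gldim}F+1. \tag{1}$$

A $B(F,R)$-module is a tuple $W=(X,Y,Z,\alpha,\beta)$. Here $X$ and $Y$ are $F$-modules, $Z$ is a vector space, $\alpha\colon X\otimes_FDF\to Y$ is $F$-linear and $\beta\colon X\otimes_FR\to Z$ is $k$-linear.

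### 4.1 A functor to $R$-modules

Write $B=B(F,R)$. For a $B$-module $W$ as above, let
$$t(W)=\{x\in X\mid\beta(x\otimes r)=0\text{ for all }r\in R\}.$$
Since $xa\otimes r=x\otimes ar$ for $a\in F$, this is an $F$-submodule of $X$ and it contains $XI$. It is natural in $W$. We therefore have an additive functor
$$\Theta\colon\operatorname{mod}B\to\operatorname{mod}R,\qquad\Theta(W)=X/t(W).$$

**Lemma 4.1.** *Every $R$-module is isomorphic to $\Theta(W)$ for some $B$-module $W$.*

*Proof.* Given an $R$-module $X$, take $W=(X,0,X,0,\beta)$ with $\beta(x\otimes r)=xr$. Putting $r=1$ shows that $t(W)=0$. □

The functor $\Theta$ is not exact in general. The next lemma will show that it is exact on the sequences that define representation dimension.

**Lemma 4.2.** *Let $J=(F,DF,0,\mu,0)$, where $\mu\colon F\otimes_FDF\to DF$ is the natural isomorphism. Then $J$ is an injective $B$-module, and there is a natural isomorphism $\operatorname{Hom}_B(J,W)\cong t(W)$.*

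*Proof.* A map $W\to J$ is a pair of $F$-linear maps $f\colon X\to F$ and $g\colon Y\to DF$ with $\mu(f\otimes1)=g\alpha$. The left action of $F$ gives an isomorphism $F\cong\operatorname{End}_F(DF)$. Hence $f\mapsto\mu(f\otimes1)$ is a bijection
$$\operatorname{Hom}_F(X,F)\cong\operatorname{Hom}_F\bigl(X,\operatorname{Hom}_F(DF,DF)\bigr)\cong\operatorname{Hom}_F(X\otimes_FDF,DF),$$
and each $g$ determines exactly one $f$. So $\operatorname{Hom}_B(W,J)\cong\operatorname{Hom}_F(Y,DF)\cong DY$. This is exact in $W$, so $J$ is injective.

A map $J\to W$ is a pair of $F$-linear maps $f\colon F\to X$ and $g\colon DF\to Y$ with
$$g\mu=\alpha(f\otimes1)\qquad\text{and}\qquad\beta(f\otimes1)=0 .$$
The first equation defines $g$ in terms of $f$. The map $f$ is determined by the arbitrary element $f(1)\in X$, and the second equation says that $f(1)\in t(W)$. □

**Theorem 3:**
> Suppose that $\operatorname{repdim}B(F,R)\le m+2$, where $m\ge0$. Then there is an $R$-module $N$ such that every $R$-module $X$ lies in an exact sequence
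> $$0\to N_m\to\cdots\to N_0\to X\to0,\qquad N_i\in\operatorname{add}N .$$

*Proof.* Choose a generator-cogenerator $M$ for $B$ with $\operatorname{gldim}\operatorname{End}_B(M)\le m+2$ and put $N=\Theta(M)$. Given $X$, choose $W$ with $\Theta(W)\cong X$ by lemma 4.1. Let $W_\bullet$ be the exact complex
$$0\to M_m\to\cdots\to M_0\to W\to0$$
provided by lemma 2.1.

The first components of the terms of $W_\bullet$ form an exact complex of $F$-modules. Its subcomplex $t(W_\bullet)$ is isomorphic to $\operatorname{Hom}_B(J,W_\bullet)$ by lemma 4.2, and this is exact because $J$ is injective. The quotient complex $\Theta(W_\bullet)$ is therefore exact. Since $\Theta$ is additive, each $\Theta(M_i)$ lies in $\operatorname{add}N$. □

### 4.2 Bounding the length of resolutions

Fix $n\ge1$. Let $\mathcal T=\bigoplus_{i=0}^n\mathcal O(i)$ on the projective space $\mathbb P^n_k$, and let $R_n=\operatorname{End}(\mathcal T)$ be the Beilinson algebra. Let $F_n$ be the path algebra of the quiver with vertices $0,\dots,n$ and with $n+1$ arrows from each vertex to the next. The maps $\mathcal O(i)\to\mathcal O(j)$ are the forms of degree $j-i$ in $n+1$ variables, so $R_n$ is a quotient of $F_n$.

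We use Beilinson's theorem [Bei78], in its tilting form [Bae88]: the functor
$$\operatorname{RHom}(\mathcal T,-)\colon D^b(\operatorname{coh}\mathbb P^n_k)\to D^b(\operatorname{mod}R_n)$$
is a triangle equivalence. The following lemma is not new. It comes from Rouquier's method of passing to a general point [Rou06, Rou08], as developed by Krause and Kussin [KK06] and Oppermann [Opp09]. We include a proof of the form that we need.

**Lemma 4.3.** *For every $R_n$-module $N$ there is an $R_n$-module $X$ with the following property: if*
$$0\to N_m\to\cdots\to N_0\to X\to0$$
*is exact and each $N_i$ lies in $\operatorname{add}N$, then $m\ge n$.*

*Proof.* Let $\Phi$ be a quasi-inverse of $\operatorname{RHom}(\mathcal T,-)$. The finitely many cohomology sheaves of $\Phi(N)$ are all locally free on some non-empty open set. Choose a closed point $x$ in this set. Its local ring $O$ is regular of dimension $n$; let $\kappa$ be the residue field. Applying $\Phi$ and then taking stalks at $x$ gives a triangle functor
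$$\Psi\colon D^b(\operatorname{mod}R_n)\to D^b(\operatorname{mod}O).$$
The complex $\Psi(N)$ has free cohomology, so it is a direct sum of shifts of $O$.

Let $X=\operatorname{RHom}(\mathcal T,\kappa)$, where $\kappa$ is viewed as a skyscraper sheaf at $x$. As $\mathcal T$ is locally free, $X$ is concentrated in degree zero, so it is an $R_n$-module. We have $\Psi(X)\cong\kappa$.

Call a morphism in $D^b(\operatorname{mod}O)$ a *ghost* if it is zero on cohomology. A ghost whose source is a sum of shifts of $O$ is zero. The same then holds for ghosts with source $\Psi(N')$, for any $N'\in\operatorname{add}N$.

Suppose that we have an exact sequence as in the statement. Split it into short exact sequences
$$0\to K_{j+1}\to N_j\to K_j\to0\qquad(0\le j<m),$$
where $K_0=X$ and $K_m\cong N_m$. We claim that every composite of $m-j+1$ ghosts starting at $\Psi(K_j)$ is zero. This holds for $j=m$ by the previous paragraph. For $j<m$, the first ghost vanishes on $\Psi(N_j)$ and so factors through a map $h$ with source $\Psi(K_{j+1})[1]$. The composite of $h$ with the second ghost is again a ghost. The whole composite thus factors through a composite of $m-j$ ghosts starting at $\Psi(K_{j+1})[1]$, and the claim follows by descending induction.

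Now take $j=0$. The connecting maps of a minimal free resolution of $\kappa$ are ghosts
$$\kappa\to\Omega\kappa[1]\to\cdots\to\Omega^{m+1}\kappa[m+1],$$
so their composite is zero. Under the isomorphism
$$\operatorname{Ext}^{m+1}_O(\kappa,\Omega^{m+1}\kappa)\cong\operatorname{Ext}^1_O(\Omega^m\kappa,\Omega^{m+1}\kappa)$$
this composite corresponds, up to sign, to the free cover of $\Omega^m\kappa$. That cover therefore splits, and $n=\operatorname{pd}_O\kappa\le m$. □

**Corollary.** *The algebra $B_n=B(F_n,R_n)$ satisfies $\operatorname{gldim}B_n\le3$ and $\operatorname{repdim}B_n\ge n+2$.*

*Proof.* The first inequality is (1), since $F_n$ is hereditary. If $\operatorname{repdim}B_n\le n+1$, then theorem 3 with $m=n-1$ contradicts lemma 4.3. □

**Theorem 4:**
> Let $k$ be a field and $n\ge1$. There are indecomposable finite dimensional $k$-algebras $B_n$ and $C_n$ such that $B_n$ separably divides $C_n$ and
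> $$\operatorname{repdim} C_n\le 7,\qquad \operatorname{repdim} B_n\ge n+2 .$$
> The algebras $C_n$ and $B_n\times C_n$ are separably equivalent, and the second has representation dimension at least $n+2$.

*Proof.* Take $B_n$ as in the corollary and $C_n=B_n^+$. The diagonal entries $F_n$, $F_n$ and $k$ of $B_n$ are indecomposable algebras, and the first is joined to each of the others by a non-zero bimodule. So $B_n$ is indecomposable, and for the same reason so is $C_n$.

Theorem 2 with $g=3$ shows that $B_n$ separably divides $C_n$ and that $\operatorname{repdim}C_n\le7$. The corollary gives the bound for $B_n$. The separable equivalence is lemma 2.2, and $\operatorname{repdim}(B_n\times C_n)\ge\operatorname{repdim}B_n$. □
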